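\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Optical Orthogonal Codes with Autocorrelation Two]{Optimal Optical Orthogonal Codes of Weights Four and Five with Autocorrelation Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upper bounds for optical orthogonal codes with autocorrelation $2$ and cross-correlation $1$ are known in weights $4$ and $5$, but they have been attained only for special families of lengths. We determine the size of an optimal $(v,4,2,1)$ code for every sufficiently large $v$, and of an optimal $(v,5,2,1)$ code for every sufficiently large odd $v$. Both results follow from one theorem: any set containing almost all differences modulo $v$ can be partitioned into difference sets of symmetric codewords, provided that its size and its sum of squares satisfy two necessary congruences.
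\end{abstract}

\maketitle

\section{Introduction}

Optical orthogonal codes were introduced in \cite{CSW} as signature sequences for users who share an optical channel without synchronization. They can be described as follows. Let $\zz_v=\zz/v\zz$. A \emph{$(v,w,\lambda,1)$ optical orthogonal code} (OOC) of \emph{length} $v$ and \emph{weight} $w$ is a collection of $w$-subsets of $\zz_v$, called \emph{codewords}, such that
\[
|B\cap(B+g)|\le\lambda\quad(g\ne0),\qquad |B\cap(B'+g)|\le1\quad(g\in\zz_v)
\]
for all distinct codewords $B,B'$. The second condition says that no nonzero difference occurs in two codewords. Yang and Fuja \cite{YF} observed that allowing $\lambda>1$ can increase the number of users considerably. If the first condition is dropped altogether, one obtains the conflict-avoiding codes of \cite{LT}. This article concerns $\lambda=2$. We write $\Phi(v,w)$ for the largest size of a $(v,w,2,1)$-OOC, and call a code of this size \emph{optimal}.

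We first recall the development for weight $4$. Momihara and Buratti \cite{MB} proved that $\Phi(v,4)\le\lceil v/8\rceil$ if $v\equiv7,14\pmod{56}$ and that $\Phi(v,4)\le\lfloor v/8\rfloor$ otherwise. They also constructed infinite families meeting this bound. Buratti, Momihara and Pasotti \cite{BMP} gave further families, and showed that the bound is not attained for infinitely many $v\equiv\pm3\pmod9$. Wang and Chang \cite{WC} sharpened the bound, computed the values for small $v$, and settled more infinite classes. See also the classification for small lengths in \cite{BT}. To our knowledge, the value of $\Phi(v,4)$ for a general length has remained open.

For weight $5$, Buratti, Pasotti and Wu \cite{BPW} proved that $\Phi(v,5)\le\lceil v/12\rceil$ if $v\equiv11\pmod{132}$ or $v\equiv154\pmod{924}$, and that $\Phi(v,5)\le\lfloor v/12\rfloor$ otherwise. Their constructions give strong evidence that equality holds for every prime $v\equiv1\pmod{12}$, but leave even this case open.

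An example shows the mechanism that we shall use. Let $v=17$. Up to sign, the codewords $\{0,1,4,5\}$ and $\{0,2,8,10\}$ have the differences $1,3,4,5$ and $2,6,7,8$. Hence they form an optimal code. The set $\{0,1,3,4\}$ is also a possible codeword, with differences $1,2,3,4$. Thus the three differences $1,3,4$ can be completed either by $2$ or by $5$. In other words, they allow one difference to be exchanged for another. We shall find such exchanges in both weights and combine many of them.

For a prime $p$, put $\varepsilon_p(v)=1$ if $p\mid v$ and $\varepsilon_p(v)=0$ otherwise. Let $\rho(v)\in\{0,1,2\}$ be the residue of $v/3$ modulo $3$ if $3\mid v$, and let $\rho(v)=0$ if $3\nmid v$. Our results are the following.

\begin{thmA}\label{thmA}
For every sufficiently large $v$,
\[
\Phi(v,4)=\left\lfloor\frac{\lfloor v/2\rfloor+\varepsilon_7(v)-\rho(v)}{4}\right\rfloor .
\]
\end{thmA}

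For instance, if $v$ is large and $7\nmid v$, then $\Phi(v,4)=\lfloor v/8\rfloor-1$ when $v\equiv24,33,42,48,51,57\pmod{72}$, and $\Phi(v,4)=\lfloor v/8\rfloor$ in all other cases.

\begin{thmA}\label{thmB}
For every sufficiently large odd $v$,
\[
\Phi(v,5)=\left\lfloor\frac{v-1+2\varepsilon_{11}(v)}{12}\right\rfloor .
\]
In particular, the bound of \cite{BPW} is attained for every sufficiently large prime.
\end{thmA}

The new part of each theorem is the existence of the codes. We have not computed the thresholds, and we do not settle weight $5$ for even lengths.

The proof uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Exchanging one vertex for another goes back to Lo and Markstr\"om \cite{LM}, the lattice of vertex types to the work of Han \cite{Han} and its predecessors, and the use of a template of bounded degree to Montgomery \cite{Mon}. The correction of weights in Section~\ref{sec4} is a form of the regularity boosting of \cite{GKLO}. Absorbers given by linear forms in a group appear in \cite{MP}.

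The article has the following plan. Section~\ref{sec2} proves the upper bounds and turns the construction into a tiling problem. Section~\ref{sec3} constructs the exchanges. In Section~\ref{sec4} we tile almost all of a given set of differences. Section~\ref{sec5} completes the tiling and proves Theorems~\ref{thmA} and~\ref{thmB}. We end with a remark on the case that is left open.

\section{Preliminaries}\label{sec2}

For $0\ne x\in\zz_v$, we call $[x]=\{x,-x\}$ a \emph{class}. The set $\Omega$ of classes has $\lfloor v/2\rfloor$ elements. A pair $\{x,y\}\subset\zz_v$ \emph{carries} the class $[x-y]$, and $\Delta B$ denotes the set of classes carried by pairs in $B$. A set $B$ satisfies the autocorrelation condition with $\lambda=2$ if and only if each class is carried by at most two of its pairs, and $[v/2]$ by at most one. A code is a collection of such sets for which the sets $\Delta B$ are pairwise disjoint.

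Suppose that two pairs in $B$ carry the same class. If they are disjoint, then they are opposite sides of a \emph{parallelogram} $x+\{0,a,b,a+b\}$. Otherwise they are the two steps of a \emph{progression} $\{x-d,x,x+d\}$ with \emph{center} $x$.

The next two bounds come from the arguments of \cite{MB,BMP,WC} and of \cite{BPW}, respectively. We include short proofs for completeness.

\begin{prop}\label{upper4}
We have $4\Phi(v,4)\le\lfloor v/2\rfloor+\varepsilon_7(v)-\rho(v)$.
\end{prop}

\begin{proof}
Let $B$ be a codeword. If $3\mid v$, let $q(B)$ be the number of classes in $\Delta B$ that are not divisible by $3$. Then $q(B)\equiv\sum_{[x]\in\Delta B}x^2\pmod3$.

Suppose that $B$ is a parallelogram. Then $2a,2b\ne0$, and $\Delta B$ consists of the four distinct classes $[a],[b],[a\pm b]$. Hence $q(B)\equiv3(a^2+b^2)\equiv0$.

Otherwise $|\Delta B|=6-j$, where $j\le3$ is the number of progressions in $B$. If $B$ is a translate of $\{0,d,2d,x\}$, then the squares of the differences of its six pairs sum to $11d^2+3x^2-6xd\equiv2d^2$. Thus all progressions in $B$ have the same value of $d^2$ modulo $3$, and $q(B)\equiv(2-j)d^2$ when $j\ge1$. This is $0$ or $1$ for $j=1$, and it is $0$ for $j=2$.

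If $j=3$, then the three centers are distinct, because a point lies in only three pairs. Translate the fourth point to $0$. It is an endpoint of all three progressions, so doubling permutes the centers cyclically. Thus $B=\{0,x,2x,4x\}$ with $7x=0$. In this case $\Delta B$ consists of the three classes of order $7$, and $q(B)=0$. A code contains at most $\varepsilon_7(v)$ such codewords.

Now take a code with $N$ codewords. Let $\omega$ be the number of unused classes plus $\sum_B\max(|\Delta B|-4,0)$. Counting classes gives $4N\le\lfloor v/2\rfloor+\varepsilon_7(v)-\omega$. If $3\mid v$, then exactly $v/3$ classes are not divisible by $3$. By the above, each $q(B)$ is congruent to an integer between $0$ and $\max(|\Delta B|-4,0)$. Therefore $v/3$ is congruent to an integer between $0$ and $\omega$, and $\omega\ge\rho(v)$.
\end{proof}

\begin{prop}\label{upper5}
If $v$ is odd, then $12\Phi(v,5)\le v-1+2\varepsilon_{11}(v)$.
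\end{prop}

\begin{proof}
Every codeword $B$ has $|\Delta B|\ge5$. It suffices to show that equality forces $\Delta B$ to be the set of classes of order $11$. Assume equality, so that each of the ten pairs is matched with exactly one other pair carrying the same class.

Suppose that $B=\{0,a,b,a+b,c\}$ contains a parallelogram. Its sides are matched among themselves, and its diagonals carry different classes. So each diagonal is matched with a pair containing $c$. This pair meets the diagonal, since otherwise a second parallelogram would make the class of some side occur three times. By symmetry we may assume that $c=-a-b$ and $c=2a-b$, whence $3a=0$. The last two pairs $\{c,b\}$ and $\{c,a+b\}$ give $2c=a+2b$. Hence $4b=0$, a contradiction.

So $B$ contains five progressions and no parallelogram. Two progressions with the same center would give a parallelogram, so each point is a center exactly once. Direct each pair away from the center of its progression. We obtain the unique regular tournament on five points. Thus the points can be indexed modulo $5$ so that $2x_i=x_{i+1}+x_{i+2}$. The differences $d_i=x_{i+1}-x_i$ satisfy $d_{i+1}=-2d_i$, and $0=\sum_id_i=11d_0$.
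\end{proof}

From now on, we treat two cases together. In each case $T(a,b)$ is a list of $k$ linear forms.
\begin{enumerate}
\item[(I)] $v$ is arbitrary, $k=4$, $\mu=3$, and $T(a,b)=\{a,b,a+b,a-b\}$.
\item[(II)] $v$ is odd, $k=6$, $\mu=7$, and $T(a,b)=\{a,b,a+b,a-b,2a,2b\}$.
\end{enumerate}
A pair $(a,b)\in\zz_v^2$ is \emph{good} if $2a,2b\ne0$ and the $k$ values are nonzero and lie in distinct classes. The set of these classes is then called a \emph{tile}. It equals $\Delta B$ for the codeword $B=\{0,a,b,a+b\}$ in case (I), and for $B=\{0,\pm a,\pm b\}$ in case (II). A set of classes is \emph{tileable} if it is a disjoint union of tiles.

Throughout, $v$ is sufficiently large, and implied constants are absolute unless indicated. We often use the following fact. If $j$ integer linear forms in $d$ variables have bounded coefficients and are independent over $\mathbb Q$, then they take prescribed values at $O(v^{d-j})$ points of $\zz_v^d$. In particular, for any $F\subseteq\Omega$,
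\begin{equation}\label{most}
\text{all but $O((|F|+1)v)$ pairs are good and have a tile disjoint from $F$.}
\end{equation}

\begin{lem}\label{companion}
There is an absolute constant $c>0$ such that every class $[x]$ has at least $cv$ pairwise disjoint \emph{companions}, that is, sets $S$ of $k-1$ classes for which $S\cup\{[x]\}$ is a tile.
\end{lem}

\begin{proof}
Take $(a,b)=(x+z,z)$. The values other than $x$ are $z,x+z,x+2z$, together with $2z,2x+2z$ in case (II). Each is a nonconstant function of $z$. The sum or difference of two of them is either nonconstant, or $\pm x$, or, in case (II) only, $\pm2x$. So the pair is good for all but $O(1)$ values of $z$. Each class other than $[x]$ occurs for $O(1)$ values of $z$, and a greedy choice proves the lemma.
\end{proof}

Put $m=\gcd(\mu,v)$. The \emph{type} of $[x]$ is the residue of $x$ modulo $m$, taken up to sign. The \emph{type vector} $(n_\tau)$ of a set of classes records the number of its classes of each type $\tau$. A \emph{pattern} is the type vector of the list $T(a,b)$ for some $(a,b)\in\zz_m^2$. Let $\Lambda$ be the lattice generated by the patterns.

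\begin{lem}\label{lattice}
An integer vector $(n_\tau)$ lies in $\Lambda$ if and only if
\[
\sum_\tau n_\tau\equiv0\pmod k\qquad\text{and}\qquad\sum_\tau n_\tau\tau^2\equiv0\pmod m .
\]
\end{lem}

\begin{proof}
The squares of the forms in $T(a,b)$ sum to $\mu(a^2+b^2)$, so the congruences are necessary. Conversely, let $f_\tau$ be the unit vector of type $\tau$ modulo $\Lambda$, and put $g_\tau=f_\tau-f_0$. The pattern of $(0,0)$ gives $kf_0=0$, which settles $m=1$. If $m=3$, then the pattern of $(1,0)$ gives $3g_1=0$. If $m=7$, then the patterns of $(\tau,0)$ and $(\tau,\tau)$ give
\[
3g_\tau+g_{2\tau}=0,\qquad 2g_\tau+3g_{2\tau}=0 .
\]
Hence $7g_\tau=0$ and $g_{2\tau}=4g_\tau$. In both cases $mg_1=0$ and $g_\tau=\tau^2g_1$. So the image of $(n_\tau)$ is $(\sum n_\tau)f_0+(\sum n_\tau\tau^2)g_1$, which vanishes under the two congruences.
\end{proof}

\section{Exchanging One Difference}\label{sec3}

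We begin with an identity between linear forms. In case (I), it is the exchange seen in the introduction.

\begin{lem}\label{link}
There is a finite set $\cW$ of integer linear forms in $X,Y,Z$ with the following properties.
\begin{enumerate}
\item[(i)] No two members of $\cW$ are equal up to sign, and no member is a rational multiple of $X$ or of $X+\mu Y$.
\item[(ii)] Up to signs, each of $\cW\cup\{X\}$ and $\cW\cup\{X+\mu Y\}$ is a disjoint union of lists $T(f,g)$, where $f,g$ are independent forms.
\end{enumerate}
\end{lem}

\begin{proof}
In case (I), take $\cW=\{Y,X+Y,X+2Y\}$. The two sets in (ii) are $T(X+Y,Y)$ and $T(X+2Y,Y)$.

In case (II), put $r=-X-4Y$ and $t=-X-3Y$. Then $r,t,Z$ are independent, and
\[
3r-4t=X,\qquad 3t-4r=X+7Y .
\]
Let $\cW$ consist of the nine forms
\[
r,\quad t,\quad r-2t,\quad t-2r,\quad Z,\quad Z-t,\quad Z-r-t,\quad Z+3r-4t,\quad 2Z+r-3t,
\]
their nine doubles, and the five forms
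\[
2r-2t,\quad 2Z-t,\quad 2Z-r-2t,\quad 2Z+3r-4t,\quad 2Z+2r-5t .
\]
Property (i) holds by inspection. Property (ii) is displayed in the following table, where each row also covers $2f$ and $2g$. The upper four rows partition $\cW\cup\{X\}$, and the lower four partition $\cW\cup\{X+7Y\}$.
\[
\begin{array}{c|c|c|c}
f&g&f+g&f-g\\ \hline
t&t-2r&2t-2r&2r\\
Z+3r-4t&Z&2Z+3r-4t&X\\
2Z+r-3t&r-2t&2Z+2r-5t&2Z-t\\
Z-t&Z-r-t&2Z-r-2t&r\\ \hline
r&r-2t&2r-2t&2t\\
Z-t&Z&2Z-t&-t\\
2Z+r-3t&t-2r&2Z-r-2t&2Z+3r-4t\\
Z+3r-4t&Z-r-t&2Z+2r-5t&-(X+7Y)
\end{array}
\qedhere
\]
\end{proof}

The six rows involving $Z$ come from the octagon whose vertices cancel along rows, columns and both diagonals. This configuration is familiar from the toroidal queens problem; see \cite{BK}.

Fix a sufficiently large absolute constant $M$, and call a class \emph{small} if its additive order is at most $M$. There are at most $M^2$ small classes.

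Let $[x]\ne[y]$ be classes of the same type, neither of them small. After changing the sign of $y$ if necessary, we can write $y=x+\mu s$ with $s\in\zz_v$. We join $x$ to $y$ by three copies of Lemma~\ref{link}. For $\xi=(u_1,u_2,z_1,z_2,z_3)\in\zz_v^5$, put
\[
u_3=s-u_1-u_2,\qquad x_0=x,\qquad x_i=x_{i-1}+\mu u_i\quad(i=1,2,3),
\]
so that $x_3=y$. Let $W(\xi)$ be the list consisting of $x_1$, $x_2$, and all $f(x_{i-1},u_i,z_i)$ with $f\in\cW$ and $1\le i\le3$.

\begin{lem}\label{connector}
There is an absolute constant $\eta_1>0$ with the following property. Let $F\subseteq\Omega$ have size at most $\eta_1v$. For at least half of all $\xi\in\zz_v^5$, the members of $W(\xi)$ represent distinct classes outside $F\cup\{[x],[y]\}$, and both $W(\xi)\cup\{[x]\}$ and $W(\xi)\cup\{[y]\}$ are tileable.
\end{lem}

\begin{proof}
Regard each member of $W(\xi)$ as an integer form in $x,s$ and the five coordinates of $\xi$. Its \emph{free part} is obtained by deleting the terms in $x$ and $s$. Divide the members into three groups according to $i$, putting $x_1$ in the first group and $x_2$ in the third.

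The members of the first group are forms in $x,u_1,z_1$. By Lemma~\ref{link}(i), their free parts are nonzero combinations of $u_1$ and $z_1$. If two of them have the same free part up to sign, then their sum or difference is a bounded nonzero integer multiple of $x$. This is nonzero in $\zz_v$, because $[x]$ is not small.

The members of the third group are forms in $y,u_3,z_3$. The same argument applies, with free parts that are combinations of $u_1+u_2$ and $z_3$.

In the second group, the form $\alpha X+\beta Y+\gamma Z$ has free part $\mu\alpha u_1+\beta u_2+\gamma z_2$. These free parts are distinct up to sign. If $\gamma=0$, then Lemma~\ref{link}(i) gives $\beta\ne0$ and $\beta\ne\mu\alpha$. So none of them is a multiple of $u_1$ or of $u_1+u_2$. It follows that members of different groups have different free parts, even up to sign.

Choose $\xi$ uniformly at random. Two members are equal up to sign with probability $O(1/v)$. A member is $0$, or represents a class in $F\cup\{[x],[y]\}$, or has order $2$, with probability $O((|F|+1)/v)$. If $\eta_1$ is small enough, then none of these events occurs with probability at least $1/2$.

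For such a $\xi$, cover $x_{i-1}$ together with the $i$th copy of $\cW$ by Lemma~\ref{link}(ii), for each $i$. This tiles $W(\xi)\cup\{[x]\}$. Covering $x_i$ instead of $x_{i-1}$ tiles $W(\xi)\cup\{[y]\}$.
\end{proof}

We call such a set $W(\xi)$ a \emph{connector} between $[x]$ and $[y]$.

\section{Almost Perfect Tilings}\label{sec4}

In this section, $\eta_2>0$ is a sufficiently small absolute constant. We consider a set $U\subseteq\Omega$ that contains no small class and satisfies $|\Omega\setminus U|\le\eta_2v$. A good pair is \emph{admissible} if its tile lies in $U$. Given weights on the admissible pairs, the \emph{load} of a class is the total weight of the pairs whose tiles contain it.

\begin{lem}\label{fractional}
There are weights $w(a,b)\in[0,1/v]$ on the admissible pairs such that every class in $U$ has load $1$.
\end{lem}

\begin{proof}
We first find weights with all loads close to $1$, and then correct them twice.

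In case (I), put $\kappa=1$ on $U$. In case (II), let $\kappa(x)-1$ be the number of the classes $[2x]$, $[x/2]$ that lie outside $U$. Then $1\le\kappa\le3$, and $\kappa=1$ on all but $2\eta_2v$ classes of $U$. Start with
\[
w_0(a,b)=\frac{\kappa(a+b)\,\kappa(a-b)}{2kv}\in\left[\frac1{12v},\frac3{4v}\right].
\]

Fix $[x]\in U$ and one of the $k$ forms $\ell$. Exactly $2v$ pairs satisfy $\ell(a,b)=\pm x$. Only $O(1)$ of them fail to be good. Indeed, each failure is the vanishing of one of finitely many nonzero forms. A form independent of $\ell$ vanishes at $O(1)$ of these pairs. A form proportional to $\ell$ vanishes at none of them, because $[x]$ is not small. Moreover, for all but $O(\eta_2v)$ of these pairs, every form of $T$ independent of $\ell$ takes its value in a class of $U$ with $\kappa=1$.

In case (I), each form therefore contributes $1/4+O(\eta_2)$ to the load of $[x]$. In case (II), each of $a\pm b$ contributes $\kappa(x)/6+O(\eta_2)$. Each of $a,b$ contributes $1/6+O(\eta_2)$ if $[2x]\in U$, and $0$ otherwise. The same holds for $2a,2b$, with $[x/2]$ in place of $[2x]$. In both cases the load is $1+O(\eta_2)$.

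Define the \emph{deficit} of a class to be $1$ minus its load. The total deficit of each type is $O(\eta_2v)$. By Lemma~\ref{lattice}, the patterns span the real space of type vectors. So the vector of these totals equals $\sum_\pi c_\pi\pi$, summed over the patterns, with $c_\pi=O(\eta_2v)$. By \eqref{most}, at least $v^2/100$ admissible pairs have any given pattern $\pi$. Distribute the additional weight $c_\pi$ equally among them. Each weight changes by $O(\eta_2/v)$. The new deficits $d(x)$ are $O(\eta_2)$, and they sum to zero on each type.

Let $U_\tau$ be the set of classes of type $\tau$ in $U$, so that $|U_\tau|\ge v/20$. Writing $\mathbf 1_x$ for the indicator of $[x]$, we have
\begin{equation}\label{deficit}
d=\sum_\tau\ \sum_{\substack{[x],[y]\in U_\tau\\ [x]\ne[y]}}\frac{d(x)}{|U_\tau|}\,(\mathbf 1_x-\mathbf 1_y).
\end{equation}
For each ordered pair $[x],[y]$, fix $(x,s)$ as in Section~\ref{sec3}, and apply Lemma~\ref{connector} with $F=\Omega\setminus U$. For each of the at least $v^5/2$ resulting choices of $\xi$, give weight $+1$ to the pairs tiling $W(\xi)\cup\{[x]\}$ and weight $-1$ to those tiling $W(\xi)\cup\{[y]\}$. The average over these $\xi$ has load $\mathbf 1_x-\mathbf 1_y$. Add these averages to the weights, with the coefficients in \eqref{deficit}. All loads become $1$.

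It remains to bound this last correction. Each of the boundedly many pairs used in the two tilings is given by two independent forms in the seven variables $(x,s,\xi)$. Hence a fixed pair $(a,b)$ is used for $O(v^5)$ values of $(x,s,\xi)$. Its weight changes by
\[
O(v^5)\cdot\frac2{v^5}\cdot O(\eta_2/v)=O(\eta_2/v).
\]
For small $\eta_2$, all weights stay in $[0,1/v]$.
\end{proof}

We now pass from weights to disjoint tiles. A \emph{fractional matching} of a hypergraph is a nonnegative weighting of its edges with total weight at most $1$ at each vertex. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[\cite{Kahn}]\label{kahn}
For every $\gamma>0$ there is $\zeta>0$ with the following property. Suppose that a $4$-uniform hypergraph has a fractional matching of total weight $S$, in which the edges containing any two given vertices have total weight at most $\zeta$. Then it has at least $(1-\gamma)S$ pairwise disjoint edges.
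\end{thm}

\begin{prop}\label{almost}
For every $\delta>0$ and all $v$ large in terms of $\delta$, there are disjoint tiles in $U$ that cover all but at most $\delta v$ classes of $U$.
\end{prop}

\begin{proof}
Take $w$ from Lemma~\ref{fractional}. Its total weight is $|U|/k$. In case (I), the four forms are pairwise independent. So two given classes lie in the tiles of $O(1)$ pairs, and Theorem~\ref{kahn} applies directly.

In case (II), the classes $[a]$ and $[2a]$ occur together too often. We therefore choose in advance which of them will be used together. We may assume that $\delta<1$. Put $\gamma=\delta/40$ and $K=\lceil1/\gamma\rceil$.

Doubling permutes $\Omega$, so joining $[x]$ to $[2x]$ gives a union of cycles. A class on a cycle of length $j\le K$ satisfies $(2^j\pm1)x=0$, and there are $O_K(1)$ such classes. Delete them. From each longer cycle, of length $j$, delete at most $2j/K$ classes so that paths with at most $K$ vertices remain. At most $2\gamma v$ classes have been deleted. The remaining classes of $U$ induce a union of paths, which we call \emph{segments}. A \emph{unit} is a vertex or an edge of a segment. There are at most $v$ units.

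Discard the pairs whose tiles contain a deleted class. This loses weight at most $2\gamma v$. The tile of every remaining pair $(a,b)$ consists of the four units
\[
\{[a],[2a]\},\qquad\{[b],[2b]\},\qquad[a+b],\qquad[a-b].
\]
Two given units occur together for $O(1)$ pairs. Discard also the $O(Kv)$ pairs having two units in the same segment, which loses weight $O(K)$.

Let $\lambda(u)$ be the total weight of the remaining pairs that have $u$ as a unit. On the edges of a segment, $\lambda$ is a fractional matching of a path. It is therefore a convex combination of matchings. Independently in each segment, choose a random matching that contains each edge $u$ with probability $\lambda(u)$. Call the chosen edges and the unmatched vertices \emph{present}. The present units are pairwise disjoint. Since all loads are at most $1$, every unit $u$ is present with probability $p(u)\ge\lambda(u)$.

Finally, discard the pairs having a unit with $p(u)<\gamma$. This loses weight at most $\gamma v$, and the weight that remains is at least $|U|/6-4\gamma v$. For a remaining pair with units $u_1,\dots,u_4$, put
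\[
w'(a,b)=\frac{w(a,b)}{p(u_1)p(u_2)p(u_3)p(u_4)}
\]
if all four units are present, and $w'(a,b)=0$ otherwise. The four units lie in different segments, so $w'(a,b)$ has expectation $w(a,b)$. Also $w'\le\gamma^{-4}/v$.

Condition on the matching in one segment, and let $u$ be a present unit of that segment. The total $w'$-weight at $u$ has conditional expectation at most $\lambda(u)/p(u)\le1$. Changing the matching in one other segment changes this total by $O_\gamma(1/v)$. By the bounded differences inequality \cite{McD}, it exceeds $1+\gamma$ with probability exponentially small in $v$.

The sum of all the weights $w'$ is always $O_\gamma(v)$. Hence there is an outcome in which this sum is at least $|U|/6-5\gamma v$ and every unit has weight at most $1+\gamma$. Then $w'/(1+\gamma)$ is a fractional matching of a $4$-uniform hypergraph on the present units, with weight $O_\gamma(1/v)$ on any two units. Theorem~\ref{kahn} gives disjoint tiles that miss at most $31\gamma v\le\delta v$ classes of $U$.
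\end{proof}

\section{The Size of Optimal Codes}\label{sec5}

The classes left uncovered by Proposition~\ref{almost} will be covered with the help of a reserved set $R$. We must then deal with whatever part of $R$ remains. This is the purpose of the next lemma.

\begin{lem}\label{absorber}
There are absolute constants $C,\eta_3>0$ with the following property. Suppose that $U\subseteq\Omega$ contains no small class, that $R\subseteq U$, and that $|\Omega\setminus U|+C|R|\le\eta_3v$. Then there is a set $A$ with $R\subseteq A\subseteq U$ and $|A|\le C|R|$ such that, for every $R'\subseteq R$, the set $A\setminus R'$ is tileable whenever its type vector lies in $\Lambda$.
\end{lem}

\begin{proof}
We first build an abstract hypergraph, and then realize it in $U$.

Only finitely many vectors of $\Lambda$ have all entries of absolute value at most $km$. Choose a constant $K\ge km$ such that each of them is an integer combination of the patterns with all coefficients at least $-K$. Let $P$ be $K$ times the sum of all patterns. Every entry of $P$ is at least $km$.

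Write $R=\{r_1,\dots,r_N\}$. Form $N$ disjoint blocks of abstract vertices, each vertex having a type. The $i$th block consists of one \emph{terminal} of the same type as $r_i$, and a set of \emph{permanent} vertices with type vector $P$. Let $H$ be the hypergraph whose edges are all $k$-sets that lie in one block or in two consecutive blocks and whose type vector is a pattern. Every vertex of $H$ has bounded degree, and every permanent vertex lies in an edge.

Delete any set of terminals, and suppose that the surviving vertices have type vector in $\Lambda$. We claim that they can be partitioned into edges of $H$. For $0<i<N$, let $c_i$ be the type vector of the surviving terminals in the first $i$ blocks, with each entry reduced modulo $km$ into $[0,km)$. Put $c_0=c_N=0$. For $0<i<N$, pass a set of permanent vertices with type vector $c_i$ from block $i$ to block $i+1$.

The $i$th resulting group has type vector $P+c_{i-1}-c_i+e_i$. Here $e_i$ is the type vector of the $i$th terminal if it survives, and is zero otherwise. The vector $c_{i-1}-c_i+e_i$ has entries of absolute value at most $km$. It lies in $\Lambda$, because $\Lambda$ contains all multiples of $km$ and, for $i=N$, by our assumption. By the choice of $K$, the type vector of each group is a nonnegative integer combination of patterns. So each group splits into edges of $H$, and the claim follows.

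For each edge of $H$, choose a tile in $U\setminus R$ with the same pattern, all these tiles being disjoint. Assign its $k$ classes to the $k$ vertices of the edge, preserving types. The classes assigned to a vertex $p$ are its \emph{ports}. If $p$ is the $i$th terminal, we also count $r_i$ as a port of $p$.

List the ports of $p$ as $q_1,\dots,q_d$, and choose a connector $W_j\subseteq U$ between $q_j$ and $q_{j+1}$ for $1\le j<d$. All connectors are to be disjoint from one another and from all ports. Altogether we use at most $C|R|$ classes for an absolute constant $C$. So if $\eta_3$ is small, all the choices can be made one at a time, by \eqref{most} and Lemma~\ref{connector}.

Let $A_p$ be the union of the ports and connectors of $p$, and let $A=\bigcup_pA_p$. For every $j$, the set $A_p\setminus\{q_j\}$ is tileable. Indeed, it is the disjoint union of the sets $W_l\cup\{q_l\}$ for $l<j$ and the sets $W_l\cup\{q_{l+1}\}$ for $l\ge j$. In particular, the type vector of $A_p$ is congruent modulo $\Lambda$ to that of the single vertex $p$.

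Now suppose that $A\setminus R'$ has type vector in $\Lambda$, and delete the terminals corresponding to $R'$. The surviving vertices then have type vector in $\Lambda$, so they can be partitioned into edges of $H$. Take the tiles chosen for these edges. Together with $R'$, they remove exactly one port from every $A_p$. What remains of each $A_p$ is tileable.
\end{proof}

We can now prove the tiling theorem.

\begin{thm}\label{main}
There is an absolute constant $\eta>0$ such that the following holds for all sufficiently large $v$, in both cases \textup{(I)} and \textup{(II)}. A set $U\subseteq\Omega$ with $|\Omega\setminus U|\le\eta v$ is tileable if and only if
\[
|U|\equiv0\pmod k\qquad\text{and}\qquad\sum_{[x]\in U}x^2\equi0\pmod m .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lattice}, the conditions say that the type vector of $U$ lies in $\Lambda$. They are necessary, and they are preserved when a tile is removed from $U$. Assume that they hold. Put
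\[
\eta=\tfrac14\min(c,\eta_2,\eta_3),\qquad\beta=\eta/C,\qquad\delta=c\beta^5/100 .
\]

By Lemma~\ref{companion}, we can cover the small classes of $U$ by boundedly many disjoint tiles in $U$. After removing these tiles, we may assume that $U$ contains no small class and that $|\Omega\setminus U|\le2\eta v$. Every class still has at least $cv/2$ disjoint companions in $U$.

Choose $R\subseteq U$ by including each class independently with probability $\beta$. By Chernoff's inequality, there is an outcome in which $|R|\le\beta v$ and every class has at least $c\beta^5v/4$ disjoint companions in $R$. Fix this outcome, and take $A$ from Lemma~\ref{absorber}. Then $|A|\le\eta v$.

Proposition~\ref{almost} applies to $U\setminus A$ and tiles all but at most $\delta v$ of its classes. Cover the remaining classes one at a time, using disjoint companions in $R$. This is possible because the whole process uses at most $5\delta v<c\beta^5v/4$ classes of $R$. Let $R'$ be the set of classes so used.

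The part of $U$ that is still uncovered is $A\setminus R'$. It was obtained from $U$ by removing tiles, so its type vector lies in $\Lambda$. By Lemma~\ref{absorber}, it is tileable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $\varepsilon=\varepsilon_7(v)$ and $\rho=\rho(v)$, and let $N$ be the asserted value. Proposition~\ref{upper4} gives $\Phi(v,4)\le N$.

If $7\mid v$, take the codeword $(v/7)\{0,1,2,4\}$ and remove its three classes from $\Omega$. They are divisible by $3$ if $3\mid v$. Next put
\[
h=\lfloor v/2\rfloor+\varepsilon-4N,
\]
so that $\rho\le h\le\rho+3$, and remove $h$ further classes. If $3\mid v$, choose exactly $\rho$ of them not divisible by $3$.

The remaining set $U$ has $4(N-\varepsilon)$ classes. If $3\mid v$, then $\sum_{[x]\in U}x^2\equiv v/3-\rho\equiv0\pmod3$. By Theorem~\ref{main} in case (I), $U$ is tileable. The tiles give $N-\varepsilon$ codewords, so we have $N$ codewords in all.
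\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The upper bound is Proposition~\ref{upper5}. Write $\varepsilon=\varepsilon_{11}(v)$. If $11\mid v$, take the codeword $(v/11)\{1,3,4,5,9\}$, in which each class of order $11$ is carried by exactly two pairs, and remove these five classes. Then remove at most five further classes of type $0$, so that the size of the remaining set $U$ is divisible by $6$.

If $7\mid v$, then all removed classes are divisible by $7$, and each of the types $\pm1,\pm2,\pm3$ has $v/7$ classes. Hence
\[
\sum_{[x]\in U}x^2\equiv\frac v7\,(1+4+9)\equiv0\pmod7 .
\]
By Theorem~\ref{main} in case (II), $U$ is tileable. The resulting code has size
\[
\varepsilon+\left\lfloor\frac{(v-1)/2-5\varepsilon}{6}\right\rfloor=\left\lfloor\frac{v-1+2\varepsilon}{12}\right\rfloor .\qedhere
\]
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thmA} leaves only finitely many lengths undecided in weight $4$, and Theorem~\ref{thmB} does the same for odd lengths in weight $5$. The thresholds depend on Theorem~\ref{kahn} and on the constant $C$ in Lemma~\ref{absorber}. We expect that the remaining lengths will need direct constructions.

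Even lengths in weight $5$ present a different difficulty. About half of the classes are then odd. The list $\{a,b,a\pm b,2a,2b\}$ has three odd members if $a$ and $b$ have opposite parity, and at most two otherwise. So in an almost perfect tiling, almost all pairs $(a,b)$ must have opposite parity. However, the exchange in Lemma~\ref{link} uses the pair $(t,t-2r)$ on one side and $(r,r-2t)$ on the other, and in both pairs the entries have the same parity. It therefore cannot be used a linear number of times, as our proof requires. We leave the determination of $\Phi(v,5)$ for even $v$ as an open problem.

\end{document}
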